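# One deletion suffices: a sharp criterion for uniformity of association schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Dam, Martin and Muzychuk proved that an imprimitive symmetric association scheme is uniform if and only if *every* union of fibres induces a scheme. We show that *one* large union suffices. If deleting some $t\ge1$ of the $w$ fibres of a maximal imprimitivity system leaves a scheme, and $w>\max\{3t,\,t^2-t+1\}$, then the scheme is uniform. The bound $t^2-t+1$ is attained by a non-uniform scheme whenever there is a projective plane of order $t-1$. We assume neither symmetry nor commutativity, and we extend the Q-Higman characterization to this generality. We also prove a structure theorem that assumes no imprimitivity at all.

## 1. Introduction

### Definitions

A *scheme* on a finite set $X$ is a partition of $X\times X$ into relations $R_0,\dots,R_d$ with three properties: $R_0$ is the diagonal, the partition is closed under transposition, and the complex span $\mathcal A$ of the adjacency matrices $A_0,\dots,A_d$ is closed under multiplication. Its *rank* is $d+1$. It need not be symmetric or commutative.

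For $Y\subseteq X$, let $I^Y$ be the diagonal projection onto $\mathbb C^Y$. Put $M^{YZ}=I^YMI^Z$ and $M^Y=M^{YY}$. The set $Y$ *induces a scheme* if the nonempty restrictions of the $R_i$ form a scheme on $Y$. Equivalently, $\mathcal A^Y$ is closed under multiplication.

A *system* (of imprimitivity) is a partition $\mathcal F$ of $X$ whose equivalence relation is $\bigcup_{i\in\mathcal I}R_i$ for some $\mathcal I$. Its classes, the *fibres*, have equal size, and each induces a scheme. We allow the two trivial partitions, and write
$$w=|\mathcal F|,\qquad \mathcal B=\langle A_i:i\in\mathcal I\rangle,\qquad \pi(M)=\sum_{U\in\mathcal F}M^U .$$
The relations $\{(U,V):A_i^{UV}\ne0\}$ form the *quotient scheme* on $\mathcal F$. See [Z] for these standard facts. The quotient is *trivial* if it has rank 2.

We write $\mathcal F\le\mathcal F'$ if $\mathcal F$ refines $\mathcal F'$. A system is *maximal* if $\{X\}$ is the only strictly coarser system. A system with trivial quotient is maximal.

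Following Higman [H] (see [DMM, Definition 3.2]), the scheme is *uniform* with respect to $\mathcal F$ if the quotient is trivial and there are integers $a_{ij}^h$ such that
$$A_i^{UV}A_j^{VW}=\sum_h a_{ij}^hA_h^{UW}$$
for all fibres $U,V,W$ for which both factors on the left are nonzero. It is *dismantlable* if every union of fibres induces a scheme.

### Previous results

Martin, Muzychuk and Williford [MMW] proved that cometric Q-antipodal schemes are dismantlable. Van Dam, Martin and Muzychuk proved the following general result.

**Theorem** [DMM, Theorems 4.3 and 4.16]. *An imprimitive symmetric scheme is uniform if and only if it is dismantlable, and if and only if it is Q-Higman.*

Here *Q-Higman* means that each primitive idempotent of $\mathcal B$ is either primitive in $\mathcal A$, or a sum of two primitive idempotents of $\mathcal A$ with ranks in the ratio $1:(w-1)$. Their proof that dismantlability implies uniformity uses all unions of two, three and four fibres.

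Recently Ryabov [R] used this theorem to obtain a parameter criterion for uniformity in a class of symmetric schemes of rank 5. For strongly regular graphs, decompositions into strongly regular induced subgraphs were studied by Haemers and Higman [HH]. To my knowledge, the theorem above is still the strongest general characterization of uniformity.

### New results

Call a pair of positive integers $(w,t)$ *admissible* if
$$w>\max\{3t,\ t^2-t+1\}.$$
For $t\ge4$ this just says $w>t^2-t+1$.

A *projection* is a self-adjoint idempotent. A *Higman projection* is a projection $H\in\mathcal A$ such that $H$ commutes with $\mathcal B$, $\mathcal A=\mathcal B+\mathcal BH$, and $w\pi(H)$ is idempotent. A symmetric scheme has one exactly when it is Q-Higman: $H$ is the sum of the smaller idempotents, one from each split pair.

**Theorem 1.** *For any scheme and any system $\mathcal F$ with $w\ge2$ fibres, the following are equivalent.*

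- **(a)** *The scheme is uniform.*
- **(b)** *The scheme is dismantlable.*
- **(c)** *The complement of some one fibre induces a scheme.*

*If $w\ge4$, they are also equivalent to each of the following.*

- **(d)** *$\mathcal F$ is maximal and, for some $t$ with $(w,t)$ admissible, the complement of some one union of $t$ fibres induces a scheme.*
- **(e)** *There is a Higman projection.*

*If $w\ge5$, they are also equivalent to the following.*

- **(f)** *For some one $k$ with $4\le k<w$, every union of $k$ fibres induces a scheme.*

The criteria (c), (d) and (f) are new already for symmetric schemes. The main one is (d). It follows from a theorem with no hypothesis on $\mathcal F$, which may even consist of singletons.

**Theorem 2.** *Let $\mathcal F$ be any system with $w$ fibres, and let $Z$ be a union of $t$ fibres, with $(w,t)$ admissible. Suppose $X\setminus Z$ induces a scheme. Then there are systems $\mathcal F\le\mathcal F_1<\mathcal F_2$ such that:*

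- *$Z$ is a union of $\mathcal F_1$-fibres;*
- *$\mathcal F_2$ has at most $t$ fibres;*
- *the scheme on each $\mathcal F_2$-fibre has a Higman projection, and is uniform, with respect to $\mathcal F_1$.*

In particular, if deleting $t\ge1$ vertices from a primitive scheme of rank at least 3 leaves a scheme, then $|X|\le\max\{3t,\,t^2-t+1\}$.

The system $\mathcal F_2$ cannot be dispensed with. For an example, take a primitive scheme of rank at least 3 on $t$ vertices, replace each vertex by many twins (a wreath product), and delete one twin of each vertex.

**Theorem 3 (the exact threshold).**

1. *Suppose a symmetric scheme has a system with $w$ fibres and trivial quotient. If deleting some $t\ge1$ fibres leaves a scheme and $w>\max\{2t,\,t^2-t+1\}$, then the scheme is uniform.*
2. *This fails for $w=\max\{2t,\,t^2-t+1\}$ when $t=2$, and whenever a projective plane of order $t-1$ exists.*
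3. *In Theorem 1(f), neither $k=2$ nor $k=3$ can be allowed.*

Thus the bound in Theorems 1 and 2 is optimal whenever $t-1\ge3$ is a prime power. We do not determine the optimal bound when no plane of order $t-1$ exists, or whether $3t$ can be replaced by $2t$ in general.

## 2. Deleting one fibre

We use the inner product $\langle M,N\rangle=\operatorname{tr}(MN^*)$ and its norm, and $J$ denotes the all-ones matrix. Every matrix in $\mathcal A$ has constant diagonal, and all row and column sums of $A_i$ equal its valency $k_i$. The matrices in $\mathcal B$ commute with every $I^U$, $U\in\mathcal F$. Hence $\pi$ is a $\mathcal B$-bimodule map, and $\pi(\mathcal A)=\mathcal B$.

Let $M=\sum_{i\in\mathcal I}A_i$. For $x\in U$ and $y\in V$, the $(x,y)$ entry of $MA_iM\in\mathcal A$ is $|R_i\cap(U\times V)|$. So this number is the same for all pairs of fibres for which it is nonzero. If the quotient is trivial and $Y$ is a union of $w'$ fibres, it follows that
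$$\frac{|R_i\cap Y^2|}{|R_i|}=\frac{w'}{w}\quad(i\in\mathcal I),\qquad \frac{|R_i\cap Y^2|}{|R_i|}=\frac{w'(w'-1)}{w(w-1)}\quad(i\notin\mathcal I).\tag{1}$$

The equation defining uniformity holds automatically if $i\in\mathcal I$ or $j\in\mathcal I$. So a scheme with trivial quotient is uniform if and only if, for all $i,j\notin\mathcal I$, there is $C\in\mathcal A$ with
$$A_iI^VA_j=C^{X\setminus V}\quad\text{for all }V\in\mathcal F.\tag{2}$$

**Proof of (a)⇒(b)⇒(c).** Let $Y$ be a union of $w'$ fibres. If $i$ or $j$ is in $\mathcal I$, then $A_i^YA_j^Y=(A_iA_j)^Y$. Otherwise, summing (2) over $V\subseteq Y$ gives $A_i^YA_j^Y=((w'-2)C+\pi(C))^Y$. This proves (b), and (c) is a special case of (b). ∎

**Proof of (c)⇒(a).** Suppose $Y=X\setminus V_0$ induces a scheme, and let $i\notin\mathcal I$. All vertices of $Y$ have the same number of $R_i$-out-neighbours in $Y$, and hence in $V_0$. The latter number is positive, since the $R_i$-in-neighbours of a vertex of $V_0$ lie in $Y$. So $R_i$ meets $U\times V_0$ for every $U\ne V_0$, and the quotient is trivial.

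For $i,j\notin\mathcal I$ we have $A_iI^{V_0}A_j=(A_iA_j)^Y-A_i^YA_j^Y=C^Y$ for some $C\in\mathcal A$. For any fibre $V$, the matrix $A_iI^VA_j$ is supported on $(X\setminus V)^2$. Therefore
$$\|A_iI^VA_j-C^{X\setminus V}\|^2=\operatorname{tr}\big(I^V\pi(A_i^*A_i)A_jA_j^*\big)-2\operatorname{Re}\operatorname{tr}\big(I^VA_jC^*A_i\big)+\|C^{X\setminus V}\|^2 .$$
The two traces are independent of $V$, because matrices in $\mathcal A$ have constant diagonal. The last term is independent of $V$ by (1). The left side vanishes for $V=V_0$, so it vanishes for every $V$. This is (2). ∎

**Proof of (e)⇒(c), for any $w\ge2$.** Each $wI^VHI^V$ is a projection, so each $wHI^VH$ is a projection below $H$. These $w$ projections sum to $wH$, so each equals $H$. For $Y=X\setminus V$ we obtain $(H^Y)^2=(1-1/w)H^Y$. Hence $\mathcal A^Y=\mathcal B^Y+\mathcal B^YH^Y$ is closed under multiplication. ∎

## 3. Deleting several fibres when the quotient is trivial

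In Sections 3–5, $Y$ induces a scheme, $Z=X\setminus Y$, $P=I^Y$, $Q=I^Z$ and $w'=w-t$.

The $*$-algebras $\mathcal A$ and $\mathcal B$ are direct sums of full matrix algebras. Every projection in $\mathcal A$ is an orthogonal sum of *minimal* projections, that is, nonzero projections $E$ with $E\mathcal AE=\mathbb CE$.

Let $\Phi$ be the orthogonal projection of the space of all $X\times X$ matrices onto $\mathcal A$. It preserves traces. It is an $\mathcal A$-bimodule map, because $\mathcal A^\perp$ is an $\mathcal A$-bimodule. Also
$$\Phi(A_i^Y)=\frac{|R_i\cap Y^2|}{|R_i|}A_i .$$
For a projection $E\in\mathcal A$, let $\hat E$ be the projection onto $\operatorname{im}E\cap\mathbb C^Y$.

**Lemma 4.** *We have $\hat E\in\mathcal A^Y$, $\operatorname{rk}\hat E=\operatorname{rk}E-\operatorname{rk}(QE)$, and $\Phi(\hat E)\in E\mathcal AE$. If $E_1,E_2\in\mathcal A$ are projections with $E_1E_2=0$, then*
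$$\langle\hat E_1,\hat E_2\rangle=\langle\Phi(\hat E_1),\hat E_2\rangle=0 .$$

*Proof.* The space $\operatorname{im}E\cap\mathbb C^Y$ is the eigenspace of $PEP\in\mathcal A^Y$ for the eigenvalue 1. So $\hat E$ is a polynomial in $PEP$ without constant term, and lies in $\mathcal A^Y$. The same space is the kernel of $Q$ on $\operatorname{im}E$, which gives the rank. Finally $\hat E=E\hat EE$, so $\Phi(\hat E)=E\Phi(\hat E)E$. Both orthogonality relations follow. ∎

**Proposition 5.** *Suppose the quotient is trivial, $Z$ is a union of $t$ fibres, and $(w,t)$ is admissible. Then there is a Higman projection.*

*Proof.* Put $\varepsilon=t/(w-1)$, so $0<\varepsilon<1$. By (1),
$$P\Phi(K)P=\frac{w'}{w}\big((1-\varepsilon)K+\varepsilon\pi(K)\big)\qquad(K\in\mathcal A^Y).\tag{3}$$
With Lemma 4, this gives
$$\langle\pi(\hat E_1),\pi(\hat E_2)\rangle=0\quad\text{whenever }E_1E_2=0.\tag{4}$$

Fix a minimal projection $F$ of $\mathcal B$. The projections $FI^U$ all have the same trace, hence the same rank $f$. We have $\pi(F\mathcal AF)=F\mathcal BF=\mathbb CF$. Comparing traces, every projection $E\le F$ in $\mathcal A$ satisfies
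$$\pi(E)=\frac{\operatorname{rk}E}{wf}F,\qquad \pi(\hat E)=\frac{\operatorname{rk}\hat E}{w'f}FP.\tag{5}$$
Two facts follow.

- By (4) and (5), if $E_1,E_2\le F$ and $E_1E_2=0$, then $\hat E_1=0$ or $\hat E_2=0$.
- If $E\le F$ and $\operatorname{rk}E>tf$, then $\hat E\ne0$, because $\operatorname{rk}(QE)\le\operatorname{rk}(QF)=tf$.

**Step 1. Some minimal projection $E\le F$ of $\mathcal A$ has $\hat E\ne0$.**

Write $F$ as an orthogonal sum of minimal projections of $\mathcal A$. If all have rank at most $tf$, then some partial sum $E_1$ has rank in $(tf,2tf]$. Since $w>3t$, the projection $F-E_1$ also has rank greater than $tf$. This contradicts the two facts. So some summand $E$ has rank greater than $tf$, and $\hat E\ne0$.

Fix a minimal $E\le F$ with $\hat E\neq0$, and put $G=F-E$. Then $\hat G=0$, so $\operatorname{rk}G=gf$ for a rational number $g$ with $0\le g\le t$.

**Step 2. We have $g\in\{0,1\}$, and $wGI^UG=G$ for every fibre $U$.**

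Assume $g>0$. By (5), $I^UGI^U=(g/w)FI^U$. Hence
$$GI^UG\ \text{ is }\ g/w\ \text{ times a projection of rank }f\text{ below }G.\tag{6}$$
Thus $g\ge1$, and the claim holds if $g=1$. Suppose $g>1$.

As $E$ is minimal and $\Phi$ preserves traces, $\Phi(\hat E)=\frac{\operatorname{rk}\hat E}{(w-g)f}E$. Substitute this and (5) into (3), with $K=\hat E$. It follows that $PEP$ acts on $\operatorname{im}(FP-\hat E)$ as the scalar
$$\delta=\frac{t(w-g)}{w(w-1)},\qquad 0<\delta<1.$$
It acts as 1 on $\operatorname{im}\hat E$. Therefore $PGP=(1-\delta)(FP-\hat E)$.

The matrices $PGP$ and $GPG$ have the same nonzero eigenvalues. So the operator
$$T=G-GPG=\sum_{U\subseteq Z}GI^UG$$
on $\operatorname{im}G$ has all its eigenvalues in $\{\delta,1\}$. Let $zf$ be the multiplicity of the eigenvalue 1. By (6), $\operatorname{tr}T=tgf/w$, so $z+(g-z)\delta=tg/w$. That is,
$$z(1-\delta)=\frac{tg(g-1)}{w(w-1)}.\tag{7}$$
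Hence $z>0$, and 1 is an eigenvalue of $T$. By (6), no eigenvalue of $T$ exceeds $tg/w$. So $w\le tg$.

*Case $\delta\ge g/w$.* This inequality says $g(w+t-1)\le tw$. Since $tw\le t^2g$, we get $w\le t^2-t+1$, a contradiction.

*Case $\delta<g/w$.* For a fibre $U\subseteq Z$, the operator $T-GI^UG$ is positive semidefinite. By (6), $T$ therefore has at least $f$ eigenvalues that are at least $g/w$. They must equal 1, so $z\ge1$. Now (7) gives $tg(g-1)\ge w(w-1)-t(w-g)$, that is,
$$tg(g-2)\ge w(w-t-1).$$
But $1<g\le t$ gives $g(g-2)<(t-1)^2\le w-t-1$, and $t<w$. This is again a contradiction.

**Step 3. We have $F\mathcal AF=\langle F,G\rangle$.**

We first observe that, for any matrix $D$,
$$\pi(D)=0\ \text{ and }\ (D=DG\text{ or }D=GD)\quad\Longrightarrow\quad D=0.\tag{8}$$
Indeed, if $D=DG$, then Step 2 gives $I^UD=wI^UDGI^UG=wI^UDI^UG=0$ for every $U$. The other case follows by taking adjoints.

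Every element of $F\mathcal AF$ of trace zero is killed by $\pi$. So (8) gives $E\mathcal AG=G\mathcal AE=0$ and $G\mathcal AG=\mathbb CG$. Since $E\mathcal AE=\mathbb CE$, the claim follows.

**Step 4. If $F'$ is a minimal projection of $\mathcal B$ with $F\mathcal BF'=0$, then $F\mathcal AF'=0$.**

Define $f',E',G'$ from $F'$ as above. We have $FF'=0$ and $\pi(F\mathcal AF')=0$. By (8), $F\mathcal AF'=E\mathcal AE'$.

Suppose this space is nonzero. By minimality of $E$ and $E'$, it contains a matrix $D$ with $D^*D=E'$ and $DD^*=E$. Then
$$E_\pm=\tfrac12\big(E+E'\pm(D+D^*)\big)$$
are projections below $F+F'$ with $E_+E_-=0$. By Step 2, and since $w-1>2t$,
$$\operatorname{rk}E_\pm\ge\tfrac12(w-1)(f+f')>t(f+f')\ge\operatorname{rk}(QE_\pm).$$
So $\hat E_\pm\ne0$.

Conjugation by the unitary matrix $I-2F'\in\mathcal B$ fixes $P$ and commutes with $\pi$. It interchanges $E_+$ and $E_-$, and hence interchanges $\pi(\hat E_+)$ and $\pi(\hat E_-)$. But these two matrices lie in $(F+F')\mathcal B^Y(F+F')=\langle FP,F'P\rangle$, which the conjugation fixes pointwise. Thus $\pi(\hat E_+)=\pi(\hat E_-)$. This matrix has positive trace, contradicting (4).

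**Step 5. Construction of $H$.**

Choose matrix units $e^\chi_{ab}$, with $(e^\chi_{ab})^*=e^\chi_{ba}$, for the simple components $\chi$ of $\mathcal B$. Let $G_\chi$ and $g_\chi\in\{0,1\}$ be obtained from $F=e^\chi_{11}$. Put
$$H=\sum_\chi\sum_a e^\chi_{a1}G_\chi e^\chi_{1a}.$$
This is a projection. It commutes with $\mathcal B$, since $e^\chi_{ab}H=e^\chi_{a1}G_\chi e^\chi_{1b}=He^\chi_{ab}$.

The algebra $\mathcal A$ is the sum of the spaces $e^\chi_{a1}(e^\chi_{11}\mathcal Ae^\psi_{11})e^\psi_{1b}$. So Steps 3 and 4 give $\mathcal A=\mathcal B+\mathcal BH$. Finally, (5) gives $w\pi(H)=\sum_\chi g_\chi\sum_ae^\chi_{aa}$, which is idempotent. ∎

**Proof of Theorem 3(1).** The proof above needs $w>3t$, rather than $w>2t$, only in Steps 1 and 4. For a symmetric scheme, $\mathcal A$ and $\mathcal A^Y$ are commutative, so Step 4 is automatic. We reprove Step 1.

Write $FP=\sum_sK_s$ as a sum of minimal projections of $\mathcal A^Y$. Suppose each subspace $\{A\in F\mathcal A:QAK_s=0\}$ is proper, and choose $A\in F\mathcal A$ outside all of them. Then $PA^*QAP\in\mathcal A^Y$ acts as a nonzero scalar on each $\operatorname{im}K_s$. So its rank is at least $w'f>tf\ge\operatorname{rk}(QA)$, which is impossible.

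Hence there is a nonzero $u\in\operatorname{im}FP$ with $F\mathcal Au\subseteq\mathbb C^Y$. Some minimal $E\le F$ has $Eu\ne0$, and then $\hat E\ne0$. Thus a Higman projection exists, and Section 2 gives uniformity. ∎

## 4. Deleting vertices

The next proposition will be applied to a quotient scheme.

**Proposition 6.** *Let $|X|=w$ and $|Z|=t$, with $(w,t)$ admissible. Suppose $Y=X\setminus Z$ induces a scheme and every $R_i$ with $i\ge1$ meets $Y\times Z$. Then $R_0\cup R_i$ is an equivalence relation for some $i\ge1$.*

*Proof.* Every vertex of $Y$ has the same number $k_i'$ of $R_i$-out-neighbours in $Y$, and so has $a_i=k_i-k_i'$ of them in $Z$. For $i\ge1$ we have $a_i\ge1$, and these numbers sum to $t$. If $t=1$, the scheme has rank 2 and we are done. Assume $t\ge2$.

Put $e_i=|R_i\cap Z^2|$ and $\eta_i=e_i/(tk_i)$. Counting $R_i\cap(X\times Z)$ gives $tk_i=w'a_i+e_i$. Consequently
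$$\frac{k_i'}{k_i}=1-\frac t{w'}(1-\eta_i),\qquad \eta_0=1,\qquad 0\le\eta_i\le\eta:=\frac{t(t-1)}{w'+t(t-1)}\quad(i\ge1).\tag{9}$$

**Step 1. If $E\in\mathcal A$ is a projection of rank $m$ with $t<m<w-t$, then**
$$(m-t)(w-m-t)\le\frac{t^3(t-1)^2}{4\,(w'+t(t-1))}<\frac{t^3}{8}.\tag{10}$$

Put $E_1=E$ and $E_2=I-E$. By Lemma 4, $\hat E_1$ and $\hat E_2$ have ranks $m_1\ge m-t$ and $m_2\ge w-m-t$. Write
$$\hat E_1=\frac{m_1}{w'}\sum_ix_iA_i^Y,\qquad \hat E_2=\frac{m_2}{w'}\sum_iy_iA_i^Y,\qquad x_0=y_0=1.$$
Taking norms gives $\sum_{i\ge1}k_i'|x_i|^2=w'/m_1-1$ and $\sum_{i\ge1}k_i'|y_i|^2=w'/m_2-1$.

Let $u_i=k_i'\operatorname{Re}(x_i\bar y_i)$. The two orthogonality relations of Lemma 4 give $\sum_{i\ge0}u_i=0$ and $\sum_{i\ge0}(k_i'/k_i)u_i=0$. By (9),
$$\sum_{i\ge1}u_i=\sum_{i\ge1}\eta_iu_i=-1 .$$
So the negative $u_i$ have total absolute value $N\ge1/\eta$, and $\sum_{i\ge1}|u_i|=2N-1\ge2/\eta-1$. The Cauchy–Schwarz inequality now gives
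$$\Big(1+\frac{2w'}{t(t-1)}\Big)^2\le\Big(\frac{w'}{m_1}-1\Big)\Big(\frac{w'}{m_2}-1\Big)\le\frac{(w-m)\,m}{(m-t)(w-m-t)}=1+\frac{tw'}{(m-t)(w-m-t)} .$$
This rearranges to the first inequality in (10). The second holds because $w'$ and $t(t-1)$ both exceed $(t-1)^2$.

**Step 2. Put $b=\lfloor5t/4\rfloor$. No projection in $\mathcal A$ has rank $m$ with $b<m<w-b$.**

Otherwise the two factors on the left of (10) are each at least $b+1-t\ge(t+1)/4$, and their sum is $w-2t$.

For $t\ge5$ we use $w-2t\ge(t-1)(t-2)$. The product is then at least
$$\frac{t+1}4\Big((t-1)(t-2)-\frac{t+1}4\Big)=\frac{t^3}8+\frac{(t-5)(2t^2+t-1)+2}{16}>\frac{t^3}8 .$$

For $t=2,3,4$ we have $w\ge7,10,14$ respectively, so the product is at least $2,3,8$. The middle term of (10) is at most $2/7,\ 27/13,\ 72/11$ respectively. In every case (10) fails.

**Step 3. Some minimal projection $E$ with $EJ=0$ has rank $w-m$, where $m\le b$.**

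We have $w\ge3b-1$. For $t\le3$ this follows from $b=t$. For $t\ge4$ it follows from
$$(t^2-t+2)-\Big(\frac{15t}4-1\Big)=\frac{(t-4)(4t-3)}4\ge0 .$$
Together with $w\ge7$, this also gives $w\ge2b+2$.

By Step 2, no projection orthogonal to $J$ has rank in $[b,\,w-b-1]$; if its rank is $b$, add $J/w$ to it. Decompose $I-J/w$ into minimal projections. If all had rank at most $b-1$, some partial sum would have rank in $[b,\,2b-2]\subseteq[b,\,w-b-1]$. So one of them has rank at least $b$, and hence at least $w-b$.

**Step 4. Conclusion.**

A non-central minimal projection is orthogonal to another projection of the same rank. Since $\operatorname{rk}E>w/2$, the projection $E$ is central, and $A_iE=EA_i=\theta_iE$ for scalars $\theta_i$. Each $\theta_i$ is an eigenvalue of multiplicity greater than $w/2$ of an integer matrix, so it is an integer. We have
$$\sum_{i\ge1}\theta_i=-1,\qquad E=\frac{w-m}{w}\sum_{i\ge0}\frac{\theta_i}{k_i}A_i,\qquad \sum_{i\ge1}\frac{\theta_i^2}{k_i}=\frac m{w-m}.\tag{11}$$
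These follow respectively from $EJ=0$, from computing $\langle E,A_i\rangle$, and from $\|E\|^2=w-m$.

Suppose $\theta=\theta_i>0$ for some $i\ge1$. We use the argument of the absolute bound [DGS]. The columns of $A_i-\theta I$ and of $J-A_i+\theta I$ lie in the $m$-dimensional space $\ker E$. The entrywise product of these two matrices is $-\theta(1+\theta)I$. So entrywise products of vectors in $\ker E$ span $\mathbb C^X$, and
$$w\le m(m+1)/2\le b(b+1)/2 .$$
For $t\ne4$ the right side is at most $t^2-t+1$, a contradiction. This is checked directly for $t=2,3,5,6$, and follows from $7t^2-52t+32\ge0$ for $t\ge7$.

For $t=4$ we have $m\le5$ and $w\ge14$. Since $\theta\ge1$ and $\sum_{i\ge1}\theta_i=-1$, we have $\sum_{i\ge1}|\theta_i|\ge3$. Cauchy–Schwarz and (11) give
$$9\le\frac{(w-1)m}{w-m}\le\frac{5(w-1)}{w-5}\le\frac{65}9,$$
again a contradiction.

So no $\theta_i$ with $i\ge1$ is positive. By (11), one of them, say $\theta_1$, equals $-1$, and the others vanish. Thus $E$ is a nonzero multiple of $I-A_1/k_1$. From $E=E^*=E^2$ we see that $A_1$ is symmetric and $A_1^2\in\langle I,A_1\rangle$. Hence $R_0\cup R_1$ is an equivalence relation. ∎

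## 5. Proofs of Theorems 2 and 1

**Proof of Theorem 2.** Admissibility says that $w/t>\max\{3,\ t-1+1/t\}$, and the right side is nondecreasing in $t$. So any pair $(w^\circ,t^\circ)$ with $1\le t^\circ\le t$ and $w^\circ/t^\circ\ge w/t$ is admissible.

The $*$-algebra $\{A\in\mathcal A:AP=PA\}$ is spanned by the $A_i$ it contains. The union of the corresponding relations is therefore an equivalence relation. It defines a system $\mathcal F_1\ge\mathcal F$ with $w_1$ fibres, say. The set $Z$ is a union of $t_1\le t$ of them, and $w_1/t_1=w/t$. Every other $R_i$ meets $Y\times Z$ or $Z\times Y$. It then meets both, because $A_i$ has equal row and column sums.

Consider the quotient scheme on $\mathcal F_1$. The fibres contained in $Y$ induce a scheme in it, namely the quotient of the scheme on $Y$. By Proposition 6, the quotient has a non-diagonal relation $\rho$ whose union with the diagonal is an equivalence relation. Pulling back to $X$ gives a system $\mathcal F_2>\mathcal F_1$. In the scheme on any $W\in\mathcal F_2$, the $\mathcal F_1$-fibres form a system with trivial quotient and $w_2=w_1/|\mathcal F_2|$ fibres.

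All $\mathcal F_1$-fibres in $Y$ have the same number $t_2\ge1$ of $\rho$-neighbours in $Z$. So each $W\in\mathcal F_2$ that meets $Y$ contains exactly $t_2$ of the $\mathcal F_1$-fibres in $Z$. Any other $W$ contains $w_2>t_2$ of them. Hence $|\mathcal F_2|\,t_2\le t_1$. This shows that $|\mathcal F_2|\le t$ and that $(w_2,t_2)$ is admissible.

Choose $W\in\mathcal F_2$ meeting $Y$. The set $W\cap Y$ is a fibre of a system of the scheme on $Y$, so it induces a scheme. By Proposition 5, the scheme on $W$ has a Higman projection.

For any $W'\in\mathcal F_2$, the map $A^W\mapsto A^{W'}$ is a $*$-isomorphism of adjacency algebras that respects $\pi$ (taken with respect to $\mathcal F_1$). So the scheme on $W'$ has a Higman projection too. Uniformity follows from Section 2. ∎

**Proof of Theorem 1.** Section 2 shows that (a), (b) and (c) are equivalent and follow from (e). If $w\ge4$, they imply (d) with $t=1$. If (d) holds, maximality forces $\mathcal F_1=\mathcal F$ and $\mathcal F_2=\{X\}$ in Theorem 2, which gives (e). If $w\ge5$, then (b) implies (f). It remains to prove (f)⇒(a).

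Fix $i,j\notin\mathcal I$ and a relation $R_h$. For $\omega=(x,y)\in R_h$, let $s(\omega)$ be the set of fibres containing $x$ or $y$. Its size $\sigma\in\{1,2\}$ depends only on $h$. For a fibre $V\notin s(\omega)$, put $\lambda(\omega,V)=(A_iI^VA_j)_{xy}$.

*Claim: if every $\sigma$-set of fibres occurs as some $s(\omega)$, then $\lambda$ is constant.*

For each $k$-set $S$ of fibres, and also for $S=\mathcal F$, there is an intersection number $c(S)$ with
$$\sum_{V\in S\setminus s(\omega)}\lambda(\omega,V)=c(S)\quad\text{whenever }s(\omega)\subseteq S.\tag{12}$$
For distinct $V,V'\notin s(\omega)$, and any $(k-1)$-set $T\supseteq s(\omega)$ avoiding $V$ and $V'$, we get
$$\lambda(\omega,V)-\lambda(\omega,V')=c(T\cup\{V\})-c(T\cup\{V'\}).$$
Since $3\le k-1\le w-2$, this difference is the same for $\omega$ and $\omega'$ whenever $|s(\omega)\cup s(\omega')|\le3$. Two disjoint pairs of fibres are linked by a third pair meeting both. So the difference is a number $\Delta(V,V')$ independent of $\omega$.

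As $w\ge5$, any three fibres are avoided by some $s(\omega)$. Hence $\Delta(V,V')+\Delta(V',V'')=\Delta(V,V'')$, and so $\Delta(V,V')=\gamma(V)-\gamma(V')$ for some function $\gamma$. Thus $\lambda(\omega,V)=\gamma(V)+\beta(\omega)$ for some function $\beta$. By (12),
$$c(\mathcal F)-c(S)=\sum_{V\notin S}\gamma(V)+(w-k)\beta(\omega)\quad\text{if }|S|=k\text{ and }s(\omega)\subseteq S.$$
Any two sets $s(\omega)$ lie in a common $k$-set, so $\beta$ is constant. Now (12) with $S=\mathcal F$ shows that $\gamma$ has the same sum on every $\sigma$-set. So $\gamma$ is constant, which proves the claim.

The claim applies to every $h\in\mathcal I$. Taking $h=0$ and $R_j=R_i^\top$ shows that each vertex has equally many $R_i$-out-neighbours in all the other fibres. Hence the quotient is trivial, and the claim applies to every $h$. This gives (2). ∎

## 6. Sharpness

We prove parts (2) and (3) of Theorem 3.

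**Projective planes.** The idea of attaching signs to the lines through each point comes from the Steiner construction of equiangular tight frames [GS, FMT].

Take a $2$-$(w,\kappa,1)$ design with $r$ lines through each point. Let $X$ be the set of pairs $(a,x)$, where $a$ is a point and $x$ assigns a sign $x_L=\pm1$ to each line $L$ through $a$. The fibres correspond to the points. Define symmetric relations as follows.

- For $0\le i\le r$, the vertices $(a,x)$ and $(a,y)$ are in $R_i$ if $x$ and $y$ have Hamming distance $i$.
- For $a\ne b$, the vertices $(a,x)$ and $(b,y)$ are in $R_\pm$ if $x_Ly_L=\pm1$, where $L$ is the line through $a$ and $b$.

Each fibre carries the Hamming scheme $H(r,2)$, so $\mathcal B=\langle A_0,\dots,A_r\rangle$ is an algebra. Let $N$ be the matrix with $N_{(a,x),L}=x_L$ if $a\in L$, and $0$ otherwise. Then $N^\top N=\kappa2^rI$ and $JN=0$. Each $A_i\in\mathcal B$ multiplies $N$ by a scalar, because the coordinate functions lie in a single eigenspace of the Hamming scheme. Put
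$$S=NN^\top=A_+-A_-+\sum_{i=0}^r(r-2i)A_i .$$
Then $S^2=\kappa2^rS$. So the span $\mathcal B+\mathbb CJ+\mathbb CS$ of the adjacency matrices is an algebra. We obtain a symmetric scheme with trivial quotient.

Apply this to a projective plane of order $t-1$, so that $w=t^2-t+1$ and $r=t$. Delete the $t$ fibres on one line. Every remaining point keeps all its lines, so what is left is exactly the scheme constructed from the affine plane.

For distinct fibres $U,V,W$, the product $S^{UV}S^{VW}$ equals $2^tS^{UW}\ne0$ if the three points are collinear, and equals $0$ otherwise. Both cases occur, so the scheme is not uniform.

**The case $t=2$, $w=4$.** This example comes from four equiangular lines in $\mathbb C^2$; compare [IM]. Let $C$ be a skew-symmetric conference matrix of order 4, so $C^2=-3I$. Let $\Gamma$ be the permutation matrix of a 4-cycle. Let $B$ be the symmetric block matrix with zero diagonal blocks and $B_{uv}=\Gamma^{C_{uv}}$ for $u\ne v$. Put $L=I_4\otimes(\Gamma+\Gamma^{-1})$ and $M=I_4\otimes\Gamma^2$.

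Every off-diagonal block of $B^2$ equals $I+\Gamma^2$, so $B^2=3I+LB$. Hence $I,L,M,B,LB,MB$ form a symmetric scheme with four fibres and trivial quotient. A union $Y$ of two fibres induces a scheme, since $(B^Y)^2=I^Y$.

By (2), uniformity would make the entries of $B^2$ between distinct fibres divisible by $w-2=2$. Some of them equal 1, so the scheme is not uniform.

**Unions of two or three fibres.** Take the distance scheme of the icosahedron, with its six antipodal pairs as fibres. Any two fibres induce the scheme of the Klein four-group. On any three fibres, the distance-1 and distance-2 graphs are a hexagon and two triangles, in some order, so these fibres induce the scheme of the hexagon. As noted in [DMM], the icosahedron is not uniform, since $p_{11}^1=2$ is not divisible by $w-2=4$. ∎
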